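# Short proofs for Max-Cut in bounded-degree graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buhai, Ghoshal, Huang, Kothari, Lee, Makarychev and Makarychev proved that weighted Max-2-Lin(2) of maximum degree $d$ can be approximated within $\alpha_{GW}+\Omega(1/(d\log d))$. They also proved that $\alpha_{GW}+O(\log^2 d/d)$ is Unique-Games hard, even for Max-Cut. We give short proofs of both theorems. Our algorithm rounds the midpoint of each edge by a random hyperplane and lets each vertex take a majority vote. Our hardness proof needs no robust Majority-is-Stablest theorem, and it improves the bound to $\alpha_{GW}+O(1/d)$.

## 1. Introduction

An instance of weighted Max-2-Lin(2) is a graph $([n],E)$ with weights $w_{ij}\ge0$ and signs $b_{ij}\in\{\pm1\}$. The value of $x\in\{\pm1\}^n$ is
$$\operatorname{val}(x)=\sum_{ij\in E}w_{ij}\,\frac{1+b_{ij}x_ix_j}{2},$$
and $\mathrm{OPT}$ is the maximum value. Max-Cut is the case $b\equiv-1$. For an unweighted graph $G$, let $\operatorname{MaxCut}(G)$ be the largest fraction of its edges in a cut.

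Let $\rho^*\approx-0.689$ be the unique minimizer of $\frac{\arccos(\rho)/\pi}{(1-\rho)/2}$ on $[-1,1)$. Put
$$c^*=\frac{1-\rho^*}{2},\qquad s^*=\frac{\arccos\rho^*}{\pi},\qquad \alpha=\alpha_{GW}=\frac{s^*}{c^*}\approx0.878 .$$

### Previous results

Goemans and Williamson [GW95] achieved the ratio $\alpha$. It is optimal for unbounded degree under the Unique Games Conjecture (UGC) [Kho02, KKMO07, MOO10].

For maximum degree $d$, Feige, Karpinski and Langberg [FKL02] gained $\Omega(1/d^4)$ over $\alpha$ for unweighted Max-Cut, and Florén [Flo16] gained $\Omega(1/d^3)$. Hsieh and Kothari [HK23] gained $\Omega(1/(d^2\log d))$ for weighted Max-2-Lin(2). Under UGC, Trevisan's degree reduction [Tre01] limits the gain to $O(1/\sqrt d)$.

The best known bounds are due to Buhai et al. [B+26, Theorems 1.1 and 1.2]: a gain of $\Omega(1/(d\log d))$ is achievable, and a gain of order $\log^2d/d$ is hard. We know of no other proof of either theorem. Ghosh [Gho26] has since gained $\Omega(1/d)$ for Max 2-SAT. That argument needs rounding thresholds bounded away from zero, so it does not cover hyperplane rounding.

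### Results

**Theorem 1.** *There are an absolute constant $c_0>0$ and a randomized polynomial-time algorithm with the following property. Given a weighted Max-2-Lin(2) instance of maximum degree at most $d$, where $d\ge2$, it outputs $x$ with*
$$\mathbb E\operatorname{val}(x)\ge\Big(\alpha+\frac{c_0}{d\log d}\Big)\mathrm{OPT}.$$

Here $d$ may grow with $n$. Since $\operatorname{val}(x)\le\mathrm{OPT}$, Markov's inequality shows that the best of polynomially many runs attains the bound with high probability, with $c_0/2$ in place of $c_0$.

**Theorem 2.** *Assume UGC. There is an absolute constant $C$ such that, for every sufficiently large $d$, the following problem is NP-hard under randomized reductions. Given a simple unweighted graph $G$ of maximum degree at most $d$, distinguish*
$$\operatorname{MaxCut}(G)\ge c^*-\frac Cd\qquad\text{from}\qquad\operatorname{MaxCut}(G)\le s^*+\frac Cd .$$
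*Hence, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best polynomial-time ratio is at most $\alpha+O(1/d)$.*

Theorem 1 is the algorithmic theorem of [B+26]. Theorem 2 is their hardness theorem with the factor $\log^2d$ removed.

### What is new and what is borrowed

**The algorithm.** The algorithm of [B+26] shifts every rounding threshold by a smoothed score. Most of its analysis controls three error terms, one of them caused by adjacent vertices flipping together. This takes a maximal estimate via the Mehler kernel and two Gaussian strip lemmas.

We use a different rounding, for which the inequality $(1-a)(1-a')\ge0$ decouples the vertices with no error term (Lemma 3). Jensen's inequality then reduces the gain at one vertex to a second moment. We bound this moment by the arcsine-series argument of [HK23], smoothed at the scale used in [B+26]. That short step is borrowed, and we prove it in full.

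**The hardness.** The proof in [B+26] shows that near-optimal cuts are close to linear threshold functions. This requires a robust Majority-is-Stablest theorem with the optimal exponent, which rests on a sharp robust form of Borell's inequality.

We never describe the near-optimal cuts. We replace each vertex by a cloud and sample edges, as in [Tre01]. As in [B+26], we compare each cut with a nearby reference cut, but our reference cut is just the majority value on each cloud. It then suffices to show that a fractional cut loses the square of its entropy (Lemma 5). We deduce this from the ordinary soundness theorem of [KKMO07], using the standard representation of a bounded function by a set in one more Gaussian dimension (see [MN15]).

No result of [B+26] is used. Beyond textbook facts, the only input is the unbounded-degree theorem of [KKMO07], stated in Section 3.1.

We set $\operatorname{sgn}0=1$. As usual, we ignore the exponentially small errors from solving semidefinite programs and sampling with finite precision.

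## 2. Proof of Theorem 1

### 2.1 The algorithm

For unit vectors $v_1,\dots,v_n$, write $\rho_{ij}=b_{ij}\langle v_i,v_j\rangle$. Maximize $S=\sum_{ij\in E}w_{ij}(1+\rho_{ij})/2$ subject to the triangle inequalities
$$\langle v_i-b_{ij}v_j,\;v_i-b_{ik}v_k\rangle\ge0\qquad(ij,\,ik\in E).\tag{1}$$
Every $\pm1$ assignment satisfies (1), since each factor is $0$ or $2x_i$. So the optimum of this semidefinite program has $S\ge\mathrm{OPT}$.

Let $T$ be the set of edges with $\rho_{ij}\in[\frac35,\frac45]$. Draw a standard Gaussian vector $g$ and put
$$y_{ij}=\operatorname{sgn}\langle g,\;v_i+b_{ij}v_j\rangle,\qquad Y_i=\sum_{j:\,ij\in T}w_{ij}\,y_{ij}.$$
**Output the better of the two assignments**
$$x^0_i=\operatorname{sgn}\langle g,v_i\rangle\qquad\text{and}\qquad x^1_i=\operatorname{sgn}Y_i .$$

### 2.2 Decoupling the vertices

Let $\operatorname{val}_T$ and $S_T$ be the contributions of $T$ to $\operatorname{val}$ and $S$.

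**Lemma 3.** *Almost surely,*
$$\operatorname{val}_T(x^1)-\operatorname{val}_T(x^0)\ge\frac12\sum_i\big(|Y_i|-x_i^0Y_i\big).$$

*Proof.* Almost surely $y_{ji}=b_{ij}y_{ij}$ for all $ij\in T$. Given an assignment $x$ and an edge $ij\in T$, put $a=x_iy_{ij}$ and $a'=x_jy_{ji}$. Then $aa'=b_{ij}x_ix_j$, so $(1-a)(1-a')\ge0$ reads
$$1+b_{ij}x_ix_j\ \ge\ x_iy_{ij}+x_jy_{ji}.$$
For $x=x^0$ this is an equality. Indeed, $\langle g,v_i\rangle+b_{ij}\langle g,v_j\rangle$ has the sign of at least one of its two summands, so $a=1$ or $a'=1$.

Summing over $T$ gives $\operatorname{val}_T(x)\ge\frac12\sum_ix_iY_i$, with equality for $x^0$. Finally, $x_i^1Y_i=|Y_i|$. ∎

### 2.3 The gain at one vertex

**Lemma 4.** *Let $h=(h_j)$ be a centered Gaussian vector with at most $d$ coordinates, whose covariances satisfy $\gamma_{jj}=1$ and $\gamma_{jk}\ge-\frac14$. Let $z$ be an independent standard Gaussian, let $\tau_j\ge\frac13$, and let $(p_j)$ be a probability vector. Then $Y=\sum_jp_j\operatorname{sgn}(z+\tau_jh_j)$ satisfies*
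$$\mathbb E\big[\,|Y|-Y\operatorname{sgn}z\,\big]\ \ge\ \Gamma:=\frac{c_1}{d\log d}$$
*for an absolute constant $c_1>0$.*

*Proof.* Let $L=\lceil\log_2(2d)\rceil\ge2$ and $r=1-1/L$. Realize $h$ as $\sqrt r\,\xi+\xi'/\sqrt L$, where $\xi,\xi'$ have the law of $h$ and $\xi,\xi',z$ are independent. Define the random function
$$F(t)=\sum_jp_j\,\mathbb E\big[\operatorname{sgn}(t+\tau_jh_j)\mid\xi\big]\in[-1,1].$$
Since $F(z)=\mathbb E[Y\mid\xi,z]$, Jensen's inequality gives
$$\mathbb E\big[|Y|-Y\operatorname{sgn}z\big]\ge\mathbb E\big[|F(z)|-F(z)\operatorname{sgn}z\big].$$

Condition on $\xi$. Each $\tau_jh_j$ is then Gaussian with density at most $3\sqrt{L/(2\pi)}$, so $F$ is $3\sqrt L$-Lipschitz. On the interval $|t|\le|F(0)|/(6\sqrt L)$, therefore, $F(t)$ has the sign of $F(0)$ and at least half its size.

On the half of this interval where $t$ and $F(0)$ have opposite signs, $|F(t)|-F(t)\operatorname{sgn}t\ge|F(0)|$. Elsewhere this expression is nonnegative. The density of $z$ exceeds $1/5$ on $[-1,1]$, so
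$$\mathbb E\big[|Y|-Y\operatorname{sgn}z\big]\ \ge\ \frac{\mathbb E\,F(0)^2}{30\sqrt L}.\tag{2}$$

It remains to bound the second moment. Let $\tilde h$ be obtained from $h$ by resampling $\xi'$, so that $\mathbb E\,h_j\tilde h_k=r\gamma_{jk}$. Sheppard's formula gives
$$\mathbb E\,F(0)^2=\sum_{j,k}p_jp_k\,\mathbb E[\operatorname{sgn}h_j\operatorname{sgn}\tilde h_k]=\frac2\pi\sum_{j,k}p_jp_k\arcsin(r\gamma_{jk})=\frac2\pi\sum_{m\text{ odd}}a_mr^mq_m .$$
Here $a_m=\Theta(m^{-3/2})$ are the positive Taylor coefficients of $\arcsin$, and $q_m=\sum_{j,k}p_jp_k\gamma_{jk}^m$.

Every $q_m$ is nonnegative by the Schur product theorem. For each of the at least $L/2$ odd integers $m\in[L,2L]$,
$$q_m\ge\sum_jp_j^2-4^{-m}\ge\frac1{2d}\qquad\text{and}\qquad r^m\ge\Big(1-\frac1L\Big)^{2L}\ge\frac1{16}.$$
Keeping only these terms gives $\mathbb E\,F(0)^2=\Omega(1/(d\sqrt L))$. With (2), this proves the lemma. ∎

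### 2.4 Conclusion

Fix a vertex $i$ with $W_i:=\sum_{j:\,ij\in T}w_{ij}>0$. For $ij\in T$, write $b_{ij}v_j=\rho_{ij}v_i+\sqrt{1-\rho_{ij}^2}\,u_j$, where $u_j$ is a unit vector orthogonal to $v_i$. Put $\tau_j=\sqrt{(1-\rho_{ij})/(1+\rho_{ij})}\in[\frac13,\frac12]$. Then
$$v_i+b_{ij}v_j=(1+\rho_{ij})(v_i+\tau_ju_j),\qquad v_i-b_{ij}v_j=\sqrt{1-\rho_{ij}^2}\,(\tau_jv_i-u_j).$$
The second identity and (1) give $\langle u_j,u_k\rangle\ge-\tau_j\tau_k\ge-\frac14$. By the first identity, Lemma 4 applies to $Y=Y_i/W_i$, with $z=\langle g,v_i\rangle$, $h_j=\langle g,u_j\rangle$ and $p_j=w_{ij}/W_i$. Lemma 3 now yields
$$\mathbb E\operatorname{val}_T(x^1)-\mathbb E\operatorname{val}_T(x^0)\ \ge\ \frac\Gamma2\sum_iW_i\ \ge\ \Gamma S_T.\tag{3}$$

The assignment $x^0$ satisfies the edge $ij$ with probability $\arccos(-\rho_{ij})/\pi\ge\alpha(1+\rho_{ij})/2$. The unique point where this ratio is minimized, $-\rho^*$, lies in the interior of $[\frac35,\frac45]$. So for edges outside $T$ we may replace $\alpha$ by $\alpha+\kappa$, for an absolute constant $\kappa>0$. Together with (3), this gives
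$$\mathbb E\operatorname{val}(x^0)\ge\alpha S+\kappa(S-S_T),\qquad\mathbb E\operatorname{val}(x^1)\ge(\alpha+\Gamma)S_T .$$
Decrease $c_1$ if necessary so that $\alpha+\Gamma\le1$. The better of the two assignments has expected value at least
$$\frac{\mathbb E\operatorname{val}(x^0)+\kappa\,\mathbb E\operatorname{val}(x^1)}{1+\kappa}\ \ge\ \frac{\alpha S+\kappa(\alpha+\Gamma)S}{1+\kappa}\ \ge\ \Big(\alpha+\frac{\kappa\,\Gamma}{1+\kappa}\Big)\mathrm{OPT}.$$
This proves Theorem 1. ∎

## 3. Proof of Theorem 2

### 3.1 The standard reduction

A *unique game* $\mathcal G$ consists of a biregular bipartite graph on $U\cup V$, a finite label set $\Sigma$, and a permutation $\pi_{uv}$ of $\Sigma$ for each edge $uv$. Its *value* is the largest fraction of edges with $\ell(u)=\pi_{uv}(\ell(v))$, over all labelings $\ell$.

We use UGC in the same standard form as [B+26]: for every $\delta>0$ there is a $\Sigma$ for which it is NP-hard to distinguish value at least $1-\delta$ from value at most $\delta$.

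The weighted graph $K(\mathcal G)$ has vertex set $A=V\times\{\pm1\}^\Sigma$. A random edge $(a,a')$ is drawn as follows.

1. Choose a uniform $u\in U$ and two independent uniform neighbors $v,v'$ of $u$.
2. Choose uniform strings $\omega,\omega'\in\{\pm1\}^\Sigma$ whose coordinate pairs are independent, each with correlation $\rho^*$.
3. Put $a=(v,\omega\circ\pi_{uv})$ and $a'=(v',\omega'\circ\pi_{uv'})$.

Each endpoint is uniform on $A$. For $f:A\to\mathbb R$, define
$$Q(f)=\mathbb E\,f(a)f(a'),\qquad\operatorname{Cut}(f)=\frac{1-Q(f)}2 .$$

**The KKMO theorem** ([KKMO07], using [MOO10]).

* *(Completeness.) If $\mathcal G$ has value at least $1-\delta$, then some $f:A\to\{\pm1\}$ has $\operatorname{Cut}(f)\ge c^*-2\delta$.*
* *(Soundness.) For every $\varepsilon>0$ there is $\delta(\varepsilon)>0$, independent of $\Sigma$, with the following property. If $\mathcal G$ has value at most $\delta(\varepsilon)$, then every $f:A\to\{\pm1\}$ has $\operatorname{Cut}(f)\le s^*+\varepsilon$.*

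We also need the signs of $Q$ on odd and even functions, where parity refers to the involution $-(v,\omega)=(v,-\omega)$. Put $f_u(\omega)=\mathbb E_{v\sim u}f(v,\omega\circ\pi_{uv})$. The Fourier expansion on the cube gives
$$Q(f)=\mathbb E_u\sum_{I\subseteq\Sigma}(\rho^*)^{|I|}\,\widehat{f_u}(I)^2 .$$
Since $\rho^*<0$, and the term $I=\varnothing$ contributes at least $(\mathbb Ef)^2$, it follows that
$$Q(f)=Q(f_{\rm odd})+Q(f_{\rm even}),\qquad Q(f_{\rm odd})\le0,\qquad Q(f_{\rm even})\ge(\mathbb Ef)^2.\tag{4}$$

### 3.2 Fractional cuts pay for their entropy

Let $\mathsf H(p)=-p\ln p-(1-p)\ln(1-p)$. For $0\le p\le\frac12$ we have $p\le\mathsf H(p)\le p\ln(e/p)$. For $f:A\to[-1,1]$, define
$$\operatorname{Ent}(f)=\mathbb E_{a\in A}\,\mathsf H\Big(\frac{1-|f(a)|}2\Big).$$

**Lemma 5.** *If $\mathcal G$ has value at most $\delta(\varepsilon)$, then every $f:A\to[-1,1]$ satisfies*
$$\operatorname{Cut}(f)\le s^*+\varepsilon-\frac{\operatorname{Ent}(f)^2}{100}.$$

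*Proof.* Replacing $f$ by its odd part does not decrease $\operatorname{Cut}(f)$, by (4). It does not decrease $\operatorname{Ent}(f)$ either, because $y\mapsto\mathsf H(\frac{1-|y|}2)=\mathsf H(\frac{1+y}2)$ is even and concave. So assume that $f$ is odd and, by continuity, that $|f|<1$. There is then an odd function $t:A\to\mathbb R$ with
$$f(a)=\mathbb E_z\operatorname{sgn}(t(a)+z),\qquad z\sim N(0,1).$$

*Step 1: simulate $z$ with extra labels.* Let $\mathcal G_M$ be the game on the same graph with labels $\Sigma\times\{0,\dots,M\}$ and permutations $\pi_{uv}\times\mathrm{id}$. Forgetting the second component of each label shows that $\mathcal G_M$ also has value at most $\delta(\varepsilon)$.

A vertex of $K(\mathcal G_M)$ is a pair $(a,\zeta)$ with $a\in A$ and $\zeta\in\{\pm1\}^{\Sigma\times[M]}$. Let $Z(\zeta)$ be the sum of the coordinates of $\zeta$ divided by $\sqrt{M|\Sigma|}$. Consider a random edge $((a,\zeta),(a',\zeta'))$ of $K(\mathcal G_M)$. The pair $(a,a')$ is a random edge of $K(\mathcal G)$. The pair $(Z(\zeta),Z(\zeta'))$ is independent of it, because $Z$ is invariant under permutations. As $M\to\infty$, the latter pair converges in law to standard Gaussians $(z,z')$ with correlation $\rho^*$.

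Apply KKMO soundness to the cut $\operatorname{sgn}(t(a)+Z(\zeta))$ of $K(\mathcal G_M)$, and let $M\to\infty$. This gives
$$1-2(s^*+\varepsilon)\ \le\ \mathbb E\big[\operatorname{sgn}(t(a)+z)\operatorname{sgn}(t(a')+z')\big].\tag{5}$$

*Step 2: expand in $z$.* Write $\operatorname{sgn}(t(a)+z)=\sum_{k\ge0}f_k(a)P_k(z)$ in the orthonormal Hermite polynomials. Then $f_0=f$, and the right side of (5) equals $\sum_k(\rho^*)^kQ(f_k)$.

Since $t$ is odd and $P_k(-z)=(-1)^kP_k(z)$, the function $f_k$ is odd for even $k$ and even for odd $k$. By (4), the terms with even $k$ are at most $0$, and those with odd $k$ are at most $-|\rho^*|^k(\mathbb Ef_k)^2$. Keeping $k=0,1,3$ and using $|\rho^*|^3>0.3$, we obtain
$$\operatorname{Cut}(f)\le s^*+\varepsilon-0.15\big((\mathbb Ef_1)^2+(\mathbb Ef_3)^2\big).\tag{6}$$

*Step 3: compare with the entropy.* Fix $a$ and write $t=t(a)$. Then $p:=(1-|f(a)|)/2=\Pr[z>|t|]\le e^{-t^2/2}$. Since $p\ln(e/p)$ is increasing on $(0,1]$,
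$$\mathsf H(p)\le\Big(1+\frac{t^2}2\Big)e^{-t^2/2}\le\frac{2(t^2+2)e^{-t^2/2}}{\sqrt{2\pi}}=\mathbb E_z\big[z^3\operatorname{sgn}(t+z)\big]=3f_1(a)+\sqrt6\,f_3(a).$$
The last step uses $z^3=3P_1(z)+\sqrt6\,P_3(z)$. Averaging over $a$ and applying Cauchy–Schwarz gives $\operatorname{Ent}(f)^2\le15\big((\mathbb Ef_1)^2+(\mathbb Ef_3)^2\big)$. Substituting this in (6) proves the lemma. ∎

### 3.3 Sampling

Let $D$ be a large integer, and put $n=|A|$, $N=D^2$ and $m=DnN$. Replace each $a\in A$ by the *cloud* $\{a\}\times[N]$. Form a multigraph $G'$ on $A\times[N]$ from $m$ independent edges $((a,i),(a',i'))$. Here $(a,a')$ is a random edge of $K(\mathcal G)$, and $i,i'\in[N]$ are uniform and independent.

For $x:A\times[N]\to\{\pm1\}$, let $f_x(a)$ be the average of $x$ on the cloud of $a$. Let $\operatorname{cut}(x)$ be the fraction of edges of $G'$ cut by $x$. Then $\Delta(x):=\operatorname{cut}(x)-\operatorname{Cut}(f_x)$ has mean zero.

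**Lemma 6.** *If $D$ exceeds an absolute constant, then with probability at least $0.9$ every $x$ satisfies*
$$|\Delta(x)|\le\frac{3\operatorname{Ent}(f_x)}{\sqrt D}+\frac2D .$$

*Proof.* There are $2^n$ assignments that are constant on every cloud. By Hoeffding's inequality, all of them satisfy $|\Delta|\le1/D$, except with probability at most $2^{n+1}e^{-2nD}$.

Now fix any $x$. Let $\eta=\operatorname{Ent}(f_x)$, and let $\bar x(a,i)=\operatorname{sgn}f_x(a)$, which is constant on clouds. The fraction of vertices where $x\ne\bar x$ is $\mathbb E_a(1-|f_x(a)|)/2\le\eta$. For one random edge, let
$$X=\mathbf 1[x\text{ cuts it}]-\mathbf 1[\bar x\text{ cuts it}].$$
Both endpoints are uniform, so $\mathbb EX^2\le2\eta$. Since $e^y\le1+y+y^2$ for $|y|\le1$, we get $\mathbb E\,e^{\lambda(X-\mathbb EX)}\le e^{2\eta/D}$ for $\lambda=\pm D^{-1/2}$. The exponential Markov inequality for the $m$ independent edges gives
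$$\Pr\Big[|\Delta(x)-\Delta(\bar x)|>\frac{3\eta}{\sqrt D}+\frac1D\Big]\le2\exp\Big(\frac{2m\eta}D-\frac{3m\eta}D-\frac m{D^{3/2}}\Big)=2e^{-nN\eta}\,e^{-nD^{3/2}}.$$

There are $(N+1)^n$ possible functions $f_x$. Each arises from at most $e^{nN\operatorname{Ent}(f_x)}$ assignments, because $\binom N{pN}\le e^{N\mathsf H(p)}$. So these probabilities, summed over all $x$, total at most $2\big((D^2+1)e^{-D^{3/2}}\big)^n$.

For large $D$, the two failure probabilities add up to less than $0.1$. The triangle inequality finishes the proof. ∎

### 3.4 Conclusion

Take $D=\lfloor d/4\rfloor$, $\varepsilon=1/D$ and $\delta=\min\{\delta(\varepsilon),1/D\}$. Given a unique game from UGC with this $\delta$, construct $G'$. For fixed $d$ this takes polynomial time. Suppose the event of Lemma 6 holds.

*Completeness.* If the game has value at least $1-\delta$, extend the cut from KKMO completeness so that it is constant on clouds. Its entropy is zero, so $\operatorname{MaxCut}(G')\ge c^*-4/D$.

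*Soundness.* If the game has value at most $\delta$, take any $x$ and put $\eta=\operatorname{Ent}(f_x)$. Lemmas 5 and 6 give
$$\operatorname{cut}(x)\ \le\ s^*+\frac3D+\frac{3\eta}{\sqrt D}-\frac{\eta^2}{100}\ \le\ s^*+\frac{228}D .$$

*Making the graph simple and of degree at most $d$.* Obtain $G$ from $G'$ by deleting every edge that is a loop, has a parallel copy, or has an endpoint lying on more than $d$ edges. Consider one sampled edge.

* It is a loop with probability at most $1/N$.
* It has a parallel copy with probability at most $2m/(nN^2)=2/D$.
* Given the edge, the number of other edges at a given endpoint is binomial with mean at most $2D$. By Chebyshev's inequality, it is at least $4D$ with probability at most $1/(2D)$.

So each edge is deleted with probability at most $4/D$. By Markov's inequality, with probability at least $0.9$ at most a $40/D$ fraction of the edges is deleted. In that case the fraction of edges in any cut changes by at most $40/D$.

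Thus $G$ is simple and has maximum degree at most $d$. With probability at least $0.8$, it satisfies $\operatorname{MaxCut}(G)\ge c^*-44/D$ in the first case and $\operatorname{MaxCut}(G)\le s^*+268/D$ in the second. This proves Theorem 2. ∎
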